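\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\bs}{\backslash}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\add}{\mathrm{add}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mp}{Mp}
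\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coef}{coef}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Generalized Jacobians and Hecke correspondences]{Heegner divisors in generalized Jacobians\\ via Hecke correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruinier and Li showed that the Heegner classes in the generalized Jacobian of a modular curve with cuspidal modulus are the coefficients of a weakly holomorphic modular form of weight $3/2$. We give an elementary proof of their theorem for every level and every cuspidal modulus. Instead of using Borcherds products, we restrict Hecke correspondences to the diagonal and divide by a theta function. The Gross--Kohnen--Zagier theorem is not assumed and follows as a corollary.
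\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Gross, Kohnen and Zagier \cite{GKZ}, the classes of Heegner divisors in the Jacobian of a modular curve are the Fourier coefficients of a cusp form of weight $3/2$. The first proof was a computation of height pairings. Later proofs, which apply to other Shimura varieties, use regularized theta lifts \cite{Bo2}, the cohomological modularity theorem of Kudla and Millson \cite{YZZ}, or, for compact Shimura curves, $p$-adic uniformization \cite{BDGR}.

The traces of singular moduli are also coefficients of a form of weight $3/2$, this time with poles at the cusps. This was found by Zagier \cite{Za2} and extended to all levels by Bruinier and Funke \cite{BF}. Gross \cite{Gr} interpreted Zagier's traces in a generalized Jacobian, and Bruinier and Li \cite{BL} developed this into a single theorem that accounts for both phenomena.

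To state it, let $L$ be an isotropic even lattice of signature $(1,2)$ with Weil representation $\omega_L$. Let $X$ be the associated modular curve and $\frakm$ an effective divisor supported on its cusps. Bruinier and Li define Heegner classes $[Z(d)]_\frakm$ of positive, zero and negative index $d$, and view them in a quotient $J^\add_\frakm(X)$ of the generalized Jacobian. The definitions are recalled below. Their main result \cite[Theorem 4.2]{BL} is the following.

\begin{theorem}\label{thm:intro}
The series $A_\frakm(\tau)=\sum_d [Z(d)]_\frakm\, q^d$ lies in $M^!_{3/2}(\omega_L^\vee)\otimes J^\add_\frakm(X)_\C$.
\end{theorem}

The proof in \cite{BL} is a short deduction from several substantial results. These are Borcherds' construction of automorphic products with their expansions at all cusps \cite[Theorem 13.3]{Bo1}, the finiteness of their multiplier systems and the duality criterion for modularity \cite{Bo2}, and McGraw's rationality theorem \cite{McG}. In this note we prove Theorem~\ref{thm:intro} without any of them. No theta lift occurs, and no result on Heegner divisors is assumed. We use only textbook facts: the function theory of compact Riemann surfaces, the seesaw principle, the Galois action on $q$-expansions of integral weight, and the basic properties of unary theta series.

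The idea can be seen on $X(1)$. Put $\Psi_n(z_1,z_2)=\prod_x(j(z_1)-j(xz_2))$, where $x$ runs over the integral matrices of determinant $n$ modulo $\SL_2(\Z)$. If $n$ is not a square, the zeros of $\Psi_n(z,z)$ form the Heegner divisors of the discriminants $r^2-4n<0$. At the cusp, each factorization $n=aa'$ contributes a factor $1-e^{2\pi i|a-a'|z}$. These factors are precisely the expansions that define the classes of the square discriminants $r^2-4n=(a-a')^2$. If $n$ is a square, the diagonal must first be divided out. This produces a form of weight $2$ and accounts for the discriminant $0$. Thus all three kinds of classes appear, and they appear in the combination that forms a coefficient of $A_\frakm$ times a theta series.

There are two obstructions to turning this into a relation. In higher genus a combination $T$ of Hecke correspondences need not be cut out by a function, and even in genus zero the expansion at the cusp contains a further unit. We show that both obstructions vanish as soon as finitely many Fourier coefficients of finitely many forms $g|T$ vanish, where the $g$ are weakly holomorphic of weight $2$ (Proposition~\ref{prop:rel}). The $m$-th coefficient of $g|T_n$ is essentially symmetric in $m$ and $n$, so as a function of $n$ it is again the coefficient of a modular form (Lemma~\ref{lem:sym}). By linear algebra, $A_\frakm$ times a theta series is then modular up to finitely many terms. This forces $A_\frakm$ to be modular (Proposition~\ref{prop:crit}).

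Restricting modular correspondences to the diagonal goes back to the class number relations of Kronecker and Hurwitz. The closest precedent for our argument is Zagier's use of the expansion of $\Psi_n(z,z)$ in \cite{Za2}. Passing to a larger variety, at the cost of a theta factor, is an idea from Zagier's work with Hilbert modular surfaces \cite{Za1}. It is used systematically, together with the division by theta series, by Yuan, Zhang and Zhang \cite{YZZ}; see also \cite{HSY}. Proving modularity by producing enough relations is the strategy of \cite{Bo2} and \cite{BL}. The partial Fourier transform in Section~\ref{sec:gen} is the standard change of model for the Weil representation of a split space. What appears to be new is the control of the cusp expansions in Proposition~\ref{prop:rel}, and the observation that finitely many coefficients may be ignored.

Sections~\ref{sec:jac} and~\ref{sec:mod} contain the definitions. Section~\ref{sec:hecke} treats Hecke correspondences, and the theorem is proved in Section~\ref{sec:main}. Throughout, $e(x)=e^{2\pi ix}$ and $q=e(\tau)$.

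\section{Generalized Jacobians}\label{sec:jac}

Let $X$ be a smooth, projective, geometrically connected curve over a field $k\subset\C$. Let $S\subset X(k)$ be finite and non-empty, and put $Y=X\setminus S$. Fix a uniformizer $q_s$ of the completed local ring at each $s\in S$, and a divisor $\frakm=\sum_{s\in S} m_s(s)\geq 0$. For non-zero Laurent series $f,g$ in $q_s$, or in a root of $q_s$, we write
\[
f\doteq g\qquad\text{if}\qquad f/g=Cq_s^{a}\bigl(1+O(q_s^{m_s})\bigr),
\]
where $Cq_s^a$ is the leading term of $f/g$. By weak approximation, the expansions of a rational function at the points of $S$ can be prescribed to any finite order.

The group $J_\frakm(X)$ of $k$-points of the generalized Jacobian is $\Div^0(X)$ modulo the divisors of those $f\in k(X)^\times$ for which $q_s^{-\ord_s f}f=1+O(q_s^{m_s})$ at all $s\in S$. Following \cite[Section 4]{BL}, let $J_\frakm^\add(X)$ be its quotient by the classes of the divisors $\dv(u)-D$. Here $D=\sum_{s\in S}a_s(s)$ has degree zero, and $u=r_sq_s^{a_s}(1+O(q_s^{m_s}))$ at each $s$, with $r_s\in k^\times$. Taking all $r_s=1$ shows that every such $D$ becomes trivial. Taking $D=0$ removes the condition on leading coefficients. Hence restriction of divisors to $Y$ gives
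\begin{equation}\label{eq:J}
J^\add_\frakm(X)\cong\Div(Y)\big/\{\dv_Y(f):\ f\in k(X)^\times,\ f\doteq1\text{ at all }s\in S\}.
\end{equation}

This group injects into the corresponding group over $\C$. Indeed, if $f\in\C(X)^\times$ and $\dv_Y(f)$ is defined over $k$, then so is $\dv(f)$. A constant multiple of $f$ then lies in $k(X)$, and constants do not affect the relation $\doteq$. It therefore suffices to prove Theorem~\ref{thm:intro} over $\C$ instead of over the number field used in \cite{BL}. From now on $k=\C$. We put $J=J_\frakm^\add(X)\otimes_\Z\Q$ and write $[D]$ for the class in $J$ of a divisor, omitting the subscript $\frakm$.

\section{Modular curves}\label{sec:mod}

Let $(L,Q)$ be an isotropic even lattice of signature $(1,2)$, with bilinear form $(x,y)=Q(x+y)-Q(x)-Q(y)$ and dual lattice $L'$. The space $L_\Q$ is the sum of a hyperbolic plane and a negative line. It is thus isometric to the trace zero matrices in $\Mat_2(\Q)$, equipped with a positive rational multiple of $\det$. After multiplying the isometry by a sufficiently divisible integer, we may assume that
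\begin{equation}\label{eq:model}
L'\subset\Mat_2(\Z),\qquad Q=\tfrac1N\det,\qquad N\in4\Z_{>0}.
\end{equation}
We extend $Q$ to all matrices by the same formula and identify numbers with scalar matrices. The lattices $P=\frac N2\Z$ and $\Lambda=N\Mat_2(\Z)$ are even, with duals $P'=\Z$ and $\Lambda'=\Mat_2(\Z)$. By duality,
\begin{equation}\label{eq:chain}
\Lambda\subset L\oplus P\subset L'\oplus\Z\subset\Lambda'.
\end{equation}

The group $\PGL_2(\Q)$ acts on $L_\Q$ by conjugation. Conjugating \eqref{eq:model} by $\sm100{-1}$ if necessary, we identify $\H$ with the chosen component of the symmetric domain of $L$ through the isotropic vectors $v(z)=\sm z{-z^2}1{-z}$. For $x=\sm abc{a'}$ we have
\begin{equation}\label{eq:pair}
(x,v(z))=\bigl(cz^2+(a'-a)z-b\bigr)/N.
\end{equation}

Let $\Gamma\subset\PGL_2^+(\Q)$ be the subgroup of $\SO^+(L)$ acting trivially on $L'/L$. Put $Y=\Gamma\bs\H$, let $X$ be its compactification, and let $S$ be the set of cusps. By \eqref{eq:chain}, the principal congruence subgroup $\Gamma(N)$ embeds in $\Gamma$, necessarily with finite index.

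Let $\Iso(L)$ be the set of primitive isotropic sublattices $I\subset L$ of rank one. Each $I$ is generated by a positive multiple $\ell$ of $\alpha\sm0{-1}00\alpha^{-1}$ for some $\alpha\in\SL_2(\Z)$, and corresponds to the cusp $\alpha\infty$. Thus $S=\Iso(L)/\Gamma$, and we write $m_I$ for the multiplicities of $\frakm$. Up to a constant factor, which plays no role, the uniformizer at this cusp is $q_I(\alpha z)=e(z/w_I)$, where $w_I$ is the width. The expansion at $I$ of a modular form $F$ is that of $F|\alpha$. In even weight $w$ we use the normalization $(F|x)(z)=F(xz)\,(d(xz)/dz)^{w/2}$.

\subsection{The Weil representation}

For an even lattice $K$ of signature $(b^+,b^-)$, let $S_K$ be the space of functions $K'/K\to\C$, and put
\[
\calF\varphi(x)=|K'/K|^{-1/2}\sum_{y\in K'/K}\varphi(y)\,e(-(x,y)).
\]
The Weil representation $\omega_K$ of $\Mp_2(\Z)$ on $S_K$ has finite image. An element of $M_w^!(\omega_K^\vee)$ is a linear map $\varphi\mapsto G(\tau,\varphi)$ from $S_K$ to holomorphic functions on $\H$, meromorphic at $\infty$, such that
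\begin{equation}\label{eq:weil}
G(\tau+1,\varphi)=G(\tau,e(Q)\varphi),\qquad
G(-1/\tau,\varphi)=e\bigl(\tfrac{b^--b^+}8\bigr)\,\tau^w\,G(\tau,\calF\varphi).
\end{equation}
We often omit $\tau$. An example is the unary theta series of weight $1/2$,
\[
\Theta(\psi)=\sum_{r\in\Z}\psi(r)\,q^{r^2/N}\qquad(\psi\in S_P).
\]
Extension by zero along \eqref{eq:chain} embeds $S_L\otimes S_P$ in $S_\Lambda$. This embedding commutes with multiplication by $e(Q)$ and, by orthogonality of characters, with $\calF$.

\subsection{Heegner divisors}

We recall from \cite{BL} the classes $[Z(d,\varphi)]\in J\otimes_\Q\C$ for $d\in\frac1N\Z$ and $\varphi\in S_L$. They are linear in $\varphi$ and vanish for odd $\varphi$, so let $\varphi$ be even. Put $L'_d=\{\lambda\in L':Q(\lambda)=d\}$.

If $d>0$, each $\lambda\in L'_d$ determines a unique $z_\lambda\in\H$ with $(\lambda,v(z_\lambda))=0$, and
\begin{equation}\label{eq:pos}
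[Z(d,\varphi)]=\sum_{\lambda\in L'_d/\Gamma}\frac{\varphi(\lambda)}{2|\Gamma_\lambda|}\,[z_\lambda].
\end{equation}
We regard a $\Gamma$-invariant divisor on $\H$ as a divisor on $Y$ by dividing its multiplicity at $z$ by $|\Gamma_z|$. Then \eqref{eq:pos} is the class of $\frac12\sum_{\lambda\in L_d'}\varphi(\lambda)(z_\lambda)$.

For $d=0$ one puts $[Z(0,\varphi)]=\varphi(0)[\calM_{-1}]$, where $[\calM_{-1}]$ is the class of the bundle of forms of weight $-1$ with its standard trivializations at the cusps. In terms of \eqref{eq:J}, this class is characterized by
\begin{equation}\label{eq:zero}
[\dv_Y F]+w\,[\calM_{-1}]=0
\end{equation}
for all meromorphic modular forms $F$ for $\Gamma$ of even weight $w$ with $F\doteq1$ at every cusp.

To treat $d<0$, let $I=\Z\ell\in\Iso(L)$ and $\lambda\in L'\cap I^\perp$. The function
\[
e_\lambda(z)=e\bigl((\lambda,v(z))/(\ell,v(z))\bigr)
\]
depends only on $\lambda$ modulo $I$. Let $\gamma$ be the generator of the stabilizer $\Gamma_I$ that translates by $w_I$. It is unipotent and trivial on $L'/L$, so $\gamma^{-1}\lambda=\lambda+n_I(\lambda)\ell$ with $n_I(\lambda)\in\Z$. By \eqref{eq:pair}, $e_\lambda$ is a constant times $q_I^{n_I(\lambda)}$, and for fixed $I$ the norm $Q(\lambda)$ is a fixed negative multiple of $n_I(\lambda)^2$. Put
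\[
L_I^+=\{\lambda\in L'\cap I^\perp:\ n_I(\lambda)>0\}.
\]
For $\lambda\in L_I^+$ choose $h_\lambda\in\C(X)^\times$ with $h_\lambda\doteq1-e_\lambda$ at the cusp of $I$, and $h_\lambda\doteq1$ at the other cusps of $X$. Then
\begin{equation}\label{eq:neg}
\begin{split}
[Z(d,\varphi)]&=-\sum_{I\in\Iso(L)/\Gamma}\ \sum_{\lambda\in(L_I^+\cap L'_d)/\Gamma_I}\frac{\varphi(\lambda)}{n_I(\lambda)}\,[\dv_Y h_\lambda]\\
&=-\sum_{I\in\Iso(L)/\Gamma}\ \sum_{\lambda\in(L_I^+\cap L'_d)/I}\varphi(\lambda)\,[\dv_Y h_\lambda].
\end{split}
\end{equation}
The first line is the definition of \cite{BL}, with the vectors grouped by cusps. The second follows because $\lambda+I$ consists of $n_I(\lambda)$ orbits of $\Gamma_I$. Since $[\dv_Yh_\lambda]=0$ for $n_I(\lambda)\geq m_I$, the classes vanish for $d\ll0$.

\begin{remark}
In the coordinates of \cite[Section 3]{BL} we have $e_\lambda=e((\lambda,\ell'))\,q_I^{n_I(\lambda)}$ and $n_I(\lambda)=(\lambda,\ell_K)$, and our condition $\lambda\in L_I^+$ is written $\lambda\sim I$ there. As in the product expansions of \cite{BL}, the orientation of $L_\R$ is understood to be the one for which these signs agree. Replacing all $\ell$ by $-\ell$ replaces $\lambda$ by $-\lambda$ and does not change \eqref{eq:neg}.
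\end{remark}

\section{Hecke correspondences}\label{sec:hecke}

We write $\coef_n(g)$ for the coefficient of $e(nz/N)$ in the Fourier expansion of $g(z)$, and put $\zeta=e(1/N)$. Note that $S_\Lambda$ is the space of functions on $\Mat_2(\Z/N\Z)$. For $\phi\in S_\Lambda$, $n\geq1$ and $g\in M_2^!(\Gamma(N))$, define
\[
g|T_n(\phi)=\sum_{\substack{x\in\Gamma(N)\bs\Mat_2(\Z)\\ \det x=n}}\phi(x)\,g|x\ \in M_2^!(\Gamma(N)).
\]

\subsection{The generating series of Hecke operators}\label{sec:gen}

Write a matrix modulo $N$ as a pair of columns $y=(y_1,y_2)$, and define an automorphism of $S_\Lambda$ by
\[
\hat\phi(y_1,y_2)=\frac1N\sum_{u\in(\Z/N\Z)^2}\phi(y_1,u)\,\zeta^{\det(u,y_2)}.
\]
Since $N(x,y)=\det(x_1,y_2)+\det(y_1,x_2)$, the definitions and orthogonality of characters give
\[
\widehat{e(Q)\phi}\,(y_1,y_2)=\hat\phi(y_1,y_2-y_1),\qquad
\widehat{\calF\phi}\,(y_1,y_2)=\hat\phi(-y_2,y_1).
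\]
These are the right translations by the inverses of $\sm1101$ and $\sm0{-1}10$. By \eqref{eq:weil}, the elements of $M_2^!(\omega_\Lambda^\vee)$ are therefore exactly the maps
\begin{equation}\label{eq:fam}
G(\phi)=\sum_y\hat\phi(y)\,G_y,\qquad\text{where }G_y\in M_2^!(\Gamma(N)),\quad G_y|\gamma=G_{y\gamma}\quad(\gamma\in\SL_2(\Z)).
\end{equation}

\begin{lemma}\label{lem:rat}
The space $M_2^!(\omega_\Lambda^\vee)$ is spanned by rational forms, that is, forms $G$ such that $G(\phi)$ has rational coefficients whenever $\phi$ has rational values.
\end{lemma}

\begin{proof}
This is an easy special case of \cite{McG}, which we prove directly. Let $\sigma\in\Aut(\C)$ act on Fourier coefficients, write $\sigma(\zeta)=\zeta^\nu$, and put $\epsilon=\sm100\nu$. It is classical that $\sigma$ preserves the forms of level $N$ and integral weight, and that
\[
(g|\gamma)^\sigma=g^\sigma|(\epsilon^{-1}\gamma\epsilon)\qquad(\gamma\in\SL_2(\Z/N\Z)).
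\]
See \cite[Chapter 6]{Sh} or \cite[Section 3]{BN}; poles at the cusps are removed by a power of $\Delta$. For rational $\phi$ we have $\sigma(\hat\phi(y))=\hat\phi(y\epsilon)$. So the conjugate of \eqref{eq:fam} is given by the family $G'_{y\epsilon}=G_y^\sigma$, which again satisfies $G'_y|\gamma=G'_{y\gamma}$. Hence the finite-dimensional space of forms with a given bound on the pole order is stable under $\Aut(\C)$. Its reduced echelon basis is fixed by $\Aut(\C)$ and is therefore rational.
\end{proof}

\begin{lemma}\label{lem:sym}
Let $g\in M_2^!(\Gamma(N))$, $\alpha\in\SL_2(\Z)$ and $m\geq1$. There is a form $G\in M_2^!(\omega_\Lambda^\vee)$ such that
\[
\coef_m\bigl(g|T_n(\phi)|\alpha\bigr)=\coef_n\bigl(G(\phi)\bigr)\qquad\text{for all }n\geq1\text{ and }\phi\in S_\Lambda.
\]
\end{lemma}

\begin{proof}
The effect of $\alpha$ is to replace $\phi(x)$ by $\phi(x\alpha^{-1})$. This substitution commutes with $e(Q)$ and $\calF$, so we may take $\alpha=1$. Put $G(\phi)=g|T_m(\hat\phi)$. This has the shape \eqref{eq:fam}, with $G_y$ the sum of the $g|x$ over the cosets with $\det x=m$ and $x\equiv y\pmod N$.

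The matrices $\gamma\sm ab0{a'}$ with $\gamma\in\Gamma(N)\bs\SL_2(\Z)$, $aa'=n$, $a>0$ and $0\leq b<Na'$ represent each coset in $T_n(\phi)$ exactly $N$ times. Insert the Fourier expansion of $g|\gamma$ and sum over the $b$ in each class modulo $N$. Only the indices divisible by $a'$ survive, and we obtain
\[
\coef_m\bigl(g|T_n(\phi)\bigr)=\frac1N\sum_\gamma\sum_{a\mid\gcd(m,n)}a\,\coef_{mn/a^2}(g|\gamma)\sum_{b\bmod N}\phi\Bigl(\gamma\sm ab0{n/a}\Bigr)\zeta^{bm/a}.
\]
On the other hand,
\[
\hat\phi\Bigl(\gamma\sm a{b'}0{m/a}\Bigr)=\frac1N\sum_{b,a'\bmod N}\phi\Bigl(\gamma\sm ab0{a'}\Bigr)\zeta^{bm/a-a'b'}.
\]
Multiplying by $\zeta^{b'n/a}$ and summing over $b'$ modulo $N$ picks out $a'\equiv n/a$. Hence the inner sum in the first formula is unchanged when $(m,n,\phi)$ is replaced by $(n,m,\hat\phi)$. So $\coef_m(g|T_n(\phi))=\coef_n(g|T_m(\hat\phi))$.
\end{proof}

\subsection{Restriction to the diagonal}

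Put $A(\varphi)=\sum_d[Z(d,\varphi)]\,q^d$ and $(A\otimes\Theta)(\varphi\otimes\psi)=A(\varphi)\Theta(\psi)$. Let $\calH$ be the $\Q$-vector space of finitely supported sequences $\phi=(\phi_n)_{n\geq1}$, where each $\phi_n\in S_L\otimes S_P\subset S_\Lambda$ has rational values and is even in each of its two variables. Given $\phi\in\calH$, define
\[
t(x)=\phi_{\det x}(x)\quad(x\in\Mat_2(\Z)),\qquad\quad
\mu(\lambda)=\sum_{r\in\Z}t(\lambda+r)\quad(\lambda\in L'),
\]
where $t(x)=0$ if $\det x\leq0$. We have $t(\pm\lambda\pm r)=t(\lambda+r)$, so $t$ is even and invariant under passage to the adjugate matrix. We attach to $\phi$ the Hecke operator
\[
g|T=\frac12\sum_n g|T_n(\phi_n)=\sum_{x\in\pm\Gamma(N)\bs\Mat_2(\Z)}t(x)\,g|x
\]
and the class
\[
\delta(\phi)=\sum_n\coef_n\bigl((A\otimes\Theta)(\phi_n)\bigr)=\sum_d[Z(d,\mu)]\in J.
\]
The last expression makes sense because $\mu$ agrees on each $L'_d$ with an even element of $S_L$. The equality follows from $\det(\lambda+r)=NQ(\lambda)+r^2$.

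Fix an integer $M\geq[\Gamma:\Gamma(N)]\cdot\max_I m_I$ so large that $\coef_1,\dots,\coef_M$ have no common non-trivial zero on the finite-dimensional space $M_2(\Gamma(N))$. Let $W\subset M_2^!(\Gamma(N))$ be the finite-dimensional space of forms with poles of order at most $M$ at all cusps of $X(N)$.

\begin{proposition}\label{prop:rel}
Let $\phi\in\calH$, and suppose that
\begin{equation}\label{eq:hyp}
\coef_m(g|T|\alpha)=0\qquad\text{for all }g\in W,\ \alpha\in\SL_2(\Z),\ 1\leq m\leq M.
\end{equation}
Then $\delta(\phi)=0$.
\end{proposition}

\begin{proof}
We may assume that $t$ has integer values. By the choice of $M$, the operator $T$ annihilates $M_2(\Gamma(N))$.

\smallskip
\emph{Step 1: a function on $X(N)\times X(N)$.}
The divisor $\sum_{x\bmod\pm1}t(x)\{z_1=xz_2\}$ on $\H\times\H$ descends to a finite combination of modular correspondences on $X(N)$, which we also call $T$. It is symmetric, takes cusps to cusps, and acts on differentials by $g\,dz\mapsto(g|T)\,dz$. Write $T(\xi)$ for the divisor that it cuts out on $X(N)\times\{\xi\}$.

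If $g\,dz$ is a differential of the third kind with residue divisor $(s)-(s')$, where $s,s'$ are cusps, then $g\in M_2(\Gamma(N))$, and $(g|T)\,dz=0$ has residue divisor $T(s)-T(s')$. So $T(s)$ is the same cuspidal divisor $D$ for all cusps $s$. Since $T$ also kills the holomorphic differentials, Abel's theorem shows that every $T(\xi)$ is linearly equivalent to $D$. The seesaw principle \cite[\S5]{Mu} says that a divisor on a product of two smooth projective curves is principal if its class is trivial on all fibres of both projections. Hence there is a rational function $\Psi$ with
\[
\dv(\Psi)=T-D\times X(N)-X(N)\times D.
\]
It is symmetric up to a constant factor.

\smallskip
\emph{Step 2: its expansion at a cusp.}
Fix $I=\Z\ell\in\Iso(L)$. Conjugation by $\SL_2(\Z)$ preserves \eqref{eq:model} and \eqref{eq:hyp}, so in studying expansions at $I$ we may assume that its cusp is $\infty$. Put $p=e(z/N)$, and likewise $p_1=e(z_1/N)$, $p_2=e(z_2/N)$. Let $\calB$ be the set of integral matrices $x=\sm ab0{a'}$ with $a,a'>0$ and $b$ taken modulo $N$. If $x$ is not upper triangular, then $\im(xz_2)\im(z_2)\leq\det x$. So near $(\infty,\infty)$ the divisor $T$ consists of the curves $p_1^{a'}=\zeta^bp_2^a$ for $x\in\calB$, with multiplicities $t(x)$. Therefore
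\begin{equation}\label{eq:exp}
\Psi=Cp_1^{\nu_1}p_2^{\nu_2}\cdot E\cdot\exp(U),\qquad
E=\prod_{x\in\calB}\bigl(1-\zeta^{-b}p_1^{a'}p_2^{-a}\bigr)^{t(x)},
\end{equation}
where the product is finite and $U=\sum_{j,m\geq0}u_{jm}p_1^jp_2^m$ is a convergent power series with $u_{00}=0$. We claim that
\begin{equation}\label{eq:claim}
u_{jm}=0\qquad\text{for }0\leq j,m\leq M.
\end{equation}

The restriction of $p_1^{-\nu_1}\Psi$ to $\{\infty\}\times X(N)$ has divisor $T(\infty)-D=0$, so it is constant. This gives $u_{0m}=0$ for all $m$. Exchanging the variables changes $E$ only by a monomial, so $U$ is symmetric and $u_{j0}=0$ as well.

Now let $1\leq j\leq M$. As on any compact Riemann surface \cite[\S II.4]{FK}, there is a harmonic function $F$ on $X(N)\setminus\{\infty\}$ such that $F-p^{-j}$ extends harmonically to $\infty$, with value $0$. Every non-zero rational function $f$ on $X(N)$ satisfies the classical reciprocity law (also used in \cite[Section 5]{BL})
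\begin{equation}\label{eq:rec}
\sum_{\xi\neq\infty}\ord_\xi(f)\,F(\xi)=-\res_\infty\Bigl(p^{-j}\frac{df}f\Bigr).
\end{equation}
To see this, apply Stokes' theorem to the closed form $F\,df/f+\log|f|^2\,\bar\partial F$ outside small discs around its singularities. The second summand contributes nothing in the limit, because $\bar\partial F$ is smooth on all of $X(N)$.

Take $f=\Psi(\cdot,z_2)$ with $\im z_2$ large. Up to an additive constant, the left side of \eqref{eq:rec} is $\sum_xt(x)F(xz_2)$, with $x$ running modulo $\pm\Gamma(N)$. By \eqref{eq:exp}, the right side is $-j\sum_mu_{jm}p_2^m$ plus a polynomial in $p_2^{-1}$. Apply $\partial/\partial z_2$, and note that $g=\partial F/\partial z$ lies in $W$. We find
\[
\coef_m(g|T)=-\frac{2\pi i}N\,jm\,u_{jm}\qquad(m\geq1).
\]
Now \eqref{eq:hyp} completes the proof of \eqref{eq:claim}.

\smallskip
\emph{Step 3: restriction to the diagonal.}
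The diagonal occurs in $T$ with multiplicity $\sum_{r>0}t(r)=\mu(0)/2$. Hence
\[
\Phi(z)=\lim_{z_1\to z}\,(z_1-z)^{-\mu(0)/2}\,\Psi(z_1,z)
\]
is a non-zero meromorphic modular form of weight $\mu(0)$ for $\Gamma(N)$. By \eqref{eq:pair}, the graph of a non-scalar matrix $\lambda+r$ meets the diagonal of $\H\times\H$ exactly when $Q(\lambda)>0$. It then does so only at $z_\lambda$, and transversally. So the divisor of $\Phi$ on $\H$ is
\begin{equation}\label{eq:div}
\frac12\sum_{\lambda\in L',\ Q(\lambda)>0}\mu(\lambda)\,(z_\lambda).
\end{equation}

Next put $z_1=z_2=z$ in \eqref{eq:exp}. By \eqref{eq:claim} and the choice of $M$ we have $\exp(U)\doteq1$. The factors of $E$ with $a=a'$ become non-zero constants, after division by $z_1-z_2$ when $b\equiv0$. For $x=\lambda+r\in\calB$ with $a\neq a'$, the factor is $1-e((\lambda,v(z)))$ by \eqref{eq:pair}. Up to a monomial, the adjugate $-\lambda+r$ gives the same factor. We may thus keep only the matrices with $a'>a$, that is, with $\lambda\in L_I^+$, and double their exponents. For fixed $\lambda$ these exponents add up to $2\sum_{r>0}t(\lambda+r)=\mu(\lambda)$.

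Write $\sm0{-N}00=\kappa\ell$. Then $\kappa$ is a positive integer by \eqref{eq:chain}, and $(\ell,v(z))=1/\kappa$. Using $\prod_{j\bmod\kappa}(1-e(y+j/\kappa))=1-e(\kappa y)$, we get
\begin{equation}\label{eq:cusp}
\Phi\doteq\prod_{\lambda\in L_I^+/\kappa I}\bigl(1-e((\lambda,v(z)))\bigr)^{\mu(\lambda)}
=\prod_{\lambda\in L_I^+/I}(1-e_\lambda)^{\mu(\lambda)}.
\end{equation}
The products are finite. Since $I$ was arbitrary, the right side describes $\Phi$ at every $I\in\Iso(L)$.

\smallskip
\emph{Step 4: descent to $X$.}
Put
\[
h=\prod_{I\in\Iso(L)/\Gamma}\ \prod_{\lambda\in L_I^+/I}h_\lambda^{\mu(\lambda)}\in\C(X)^\times.
\]
As $\mu$ is $\Gamma$-invariant, \eqref{eq:cusp} says that $\Phi/h\doteq1$ at every $I\in\Iso(L)$. The same then holds for the norm $\prod_{\gamma\in\Gamma(N)\bs\Gamma}(\Phi/h)|\gamma$, which is a modular form for $\Gamma$. The divisor \eqref{eq:div} is $\Gamma$-invariant, so taking the norm multiplies both the weight and the divisor on $\H$ by $[\Gamma:\Gamma(N)]$. Applying \eqref{eq:zero} to the norm and dividing by this index gives
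\[
\sum_{d>0}[Z(d,\mu)]-[\dv_Yh]+\mu(0)[\calM_{-1}]=0.
\]
By \eqref{eq:neg} we have $-[\dv_Yh]=\sum_{d<0}[Z(d,\mu)]$. Hence $\delta(\phi)=0$.
\end{proof}

\section{The modularity theorem}\label{sec:main}

By Section~\ref{sec:jac}, the following statement implies Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
The series $A$ belongs to $M^!_{3/2}(\omega_L^\vee)\otimes_\Q J$.
\end{theorem}

The results of Section~\ref{sec:hecke} concern only the coefficients of $A\otimes\Theta$ of positive index. The next criterion shows that these suffice.

\begin{proposition}\label{prop:crit}
Let $f:S_L\to\C((q^{1/N}))$ be a linear map that vanishes on odd functions. Suppose that there is a form $G\in M_2^!(\omega_\Lambda^\vee)$ such that
\[
f(\varphi)\Theta(\psi)-G(\varphi\otimes\psi)
\]
has only finitely many non-zero terms for all even $\varphi\in S_L$ and even $\psi\in S_P$. Then $f\in M_{3/2}^!(\omega_L^\vee)$.
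\end{proposition}

\begin{proof}
Fix an even $\varphi$. Let $\psi_1=1$, and let $\psi_2\in S_P$ be any non-constant even function; such functions exist since $|P'/P|\geq2$. For $j=1,2$ put $\theta_j=\Theta(\psi_j)$, $G_j=G(\varphi\otimes\psi_j)$ and $R_j=f(\varphi)\theta_j-G_j$. The $R_j$ are Laurent polynomials in $q^{1/N}$, and
\[
H:=\theta_1G_2-\theta_2G_1=\theta_2R_1-\theta_1R_2.
\]
By the first expression, $\im(\tau)^{5/4}|H(\tau)|$ is invariant under a subgroup of finite index in $\SL_2(\Z)$. By the second, and since $\theta_j=O(\im(\tau)^{-1/2})$, it tends to $0$ uniformly as $\im\tau\to0$. Every orbit of the subgroup contains points of arbitrarily small imaginary part. Hence $H=0$.

If $R_1\neq0$, the non-constant modular function $\theta_2/\theta_1=R_2/R_1$ is a rational function of $q^{1/N}$. This is impossible, because it is constant on orbits, and $q^{1/N}$ takes infinitely many values on each orbit. So $R_1=0$, and then $R_2=0$. Thus
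\[
f(\varphi)\Theta(\psi)=G(\varphi\otimes\psi)\qquad\text{for all even }\varphi\text{ and }\psi.
\]

By Jacobi's product formula, $\theta_1=\sum_rq^{r^2/N}$ has no zeros on $\H$. Hence $f(\varphi)=G_1/\theta_1$ is holomorphic on $\H$ and meromorphic at $\infty$. The operators $e(Q)$ and $\calF$ preserve parity and respect tensor products. Dividing the transformation laws \eqref{eq:weil} for $G(\varphi\otimes\psi_1)$ by those for $\Theta(\psi_1)$ therefore gives the laws \eqref{eq:weil} of weight $3/2$ for $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In \eqref{eq:hyp} it suffices to let $g$ run through a basis of $W$ and $\alpha$ through $\Gamma(N)\bs\SL_2(\Z)$. The finitely many resulting coefficients define a $\Q$-linear map $\beta:\calH\to\C^R$. Proposition~\ref{prop:rel} says that $\ker\beta\subset\ker\delta$. So $\delta=\rho\circ\beta$ for some $\Q$-linear map $\rho:\C^R\to J$.

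By Lemmas~\ref{lem:sym} and~\ref{lem:rat}, there are finitely many rational forms $G_j\in M_2^!(\omega_\Lambda^\vee)$ and vectors $b_j\in\C^R$ such that
\[
\beta(\phi)=\sum_j\sum_{n\geq1}\coef_n\bigl(G_j(\phi_n)\bigr)\,b_j\qquad(\phi\in\calH).
\]
The scalars in this sum are rational, so we may apply $\rho$ term by term. It follows that for all even $\varphi$ and $\psi$ the Laurent series
\[
A(\varphi)\Theta(\psi)\qquad\text{and}\qquad\sum_jG_j(\varphi\otimes\psi)\,\rho(b_j)
\]
have the same coefficients of positive index. They thus differ in only finitely many terms. Taking $\psi=1$ and dividing by $\Theta(1)$, we see that the coefficients of $A$ lie in the complex span of a finite-dimensional subspace of $J$. Proposition~\ref{prop:crit} applies to each coordinate of $A$ with respect to a basis of this subspace, and the theorem follows.
\end{proof}

As in \cite{BL}, the classical theorem is a consequence.

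\begin{corollary}[Gross--Kohnen--Zagier]
Make the Heegner divisors of positive index into divisors of degree zero by subtracting multiples of a cusp. Their classes in the Jacobian $J(X)$ are the coefficients of a cusp form in $S_{3/2}(\omega_L^\vee)\otimes J(X)_\C$.
\end{corollary}

\begin{proof}
Take $\frakm=0$. Cuspidal divisors of degree zero are torsion by the Manin--Drinfeld theorem, so $J=J(X)_\Q$. The classes \eqref{eq:neg} vanish. So does $[\calM_{-1}]$, by \eqref{eq:zero} applied to the norm of $\Delta$ from $\Gamma(N)$ to $\Gamma$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{BDGR}

\bibitem[BDGR]{BDGR} L.~Beneish, H.~Darmon, L.~Gehrmann and M.~Roset, \emph{The Gross--Kohnen--Zagier theorem via $p$-adic uniformization}, arXiv:2403.18688.

\bibitem[Bo1]{Bo1} R.~E.~Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

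\bibitem[Bo2]{Bo2} R.~E.~Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. \textbf{97} (1999), 219--233; correction, ibid. \textbf{105} (2000), 183--184.

\bibitem[BF]{BF} J.~H.~Bruinier and J.~Funke, \emph{Traces of CM values of modular functions}, J. Reine Angew. Math. \textbf{594} (2006), 1--33.

\bibitem[BL]{BL} J.~H.~Bruinier and Y.~Li, \emph{Heegner divisors in generalized Jacobians and traces of singular moduli}, Algebra Number Theory \textbf{10} (2016), 1277--1300; arXiv:1508.07112.

\bibitem[BN]{BN} F.~Brunault and M.~Neururer, \emph{Fourier expansions at cusps}, Ramanujan J. \textbf{53} (2020), 423--437; arXiv:1807.00391.

\bibitem[FK]{FK} H.~M.~Farkas and I.~Kra, \emph{Riemann surfaces}, 2nd ed., Graduate Texts in Math. \textbf{71}, Springer, 1992.

\bibitem[Gr]{Gr} B.~H.~Gross, \emph{The classes of singular moduli in the generalized Jacobian}, in: Geometry and arithmetic, Eur. Math. Soc., 2012, 137--141.

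\bibitem[GKZ]{GKZ} B.~Gross, W.~Kohnen and D.~Zagier, \emph{Heegner points and derivatives of $L$-series. II}, Math. Ann. \textbf{278} (1987), 497--562.

\bibitem[HSY]{HSY} Q.~He, Y.~Shi and T.~Yang, \emph{Pullback of arithmetic theta series and its modularity for unitary Shimura curves}, arXiv:2403.04566.

\bibitem[McG]{McG} W.~J.~McGraw, \emph{The rationality of vector valued modular forms associated with the Weil representation}, Math. Ann. \textbf{326} (2003), 105--122.

\bibitem[Mu]{Mu} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Sh]{Sh} G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

\bibitem[YZZ]{YZZ} X.~Yuan, S.-W.~Zhang and W.~Zhang, \emph{The Gross--Kohnen--Zagier theorem over totally real fields}, Compos. Math. \textbf{145} (2009), 1147--1162.

\bibitem[Za1]{Za1} D.~Zagier, \emph{Modular points, modular curves, modular surfaces and modular forms}, in: Arbeitstagung Bonn 1984, Lecture Notes in Math. \textbf{1111}, Springer, 1985, 225--248.

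\bibitem[Za2]{Za2} D.~Zagier, \emph{Traces of singular moduli}, in: Motives, polylogarithms and Hodge theory, Part I, International Press, 2002, 211--244.

\end{thebibliography}

\end{document}
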